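# Riesz distributions on differential forms: a first-order proof of the Fourier transform formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischmann and Ørsted computed the Fourier transform of a two-parameter family of Riesz distributions acting on differential forms. We derive their formula from the scalar Riesz formula *at the same exponent*, by one application of the vector fields $x_j\partial_k$. No second derivative, convolution, linear system or spherical harmonic is needed. The meromorphic continuation of the family comes out of the argument and is not assumed, even in the scalar case.

## 1. The theorem

Fix $n\ge1$ and $0\le p\le n$. For $x\in\mathbb R^n$, let $\iota_x$ and $\varepsilon_x$ denote interior and exterior multiplication by $x$. For $a,b,\mu\in\mathbb C$ and $x\neq0$, put

$$
R^\mu_{a,b}(x)=|x|^{\mu-2}\,(a\,\iota_x\varepsilon_x+b\,\varepsilon_x\iota_x)\ \in\ \operatorname{End}(\Lambda^p\mathbb C^n).
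$$

We use the Fourier transform $\mathcal Ff(\xi)=\int f(x)e^{i\langle x,\xi\rangle}dx$, applied entrywise and extended to tempered distributions.

A family of tempered distributions is called holomorphic, or meromorphic, if its pairing with each Schwartz function is. By dominated convergence, $|x|^\mu$ times a fixed bounded function is a holomorphic family on $\operatorname{Re}\mu>-n$. This applies to $R^\mu_{a,b}$ and to $x_jx_k|x|^{\mu-2}$.

**Theorem** (Fischmann–Ørsted [FØ, Theorem 3.2 and §3.2]). *Let $A_\lambda,B_\lambda$ be entire functions of $\lambda$, and set*

$$
C_\lambda=(\lambda+p)A_\lambda-pB_\lambda,\qquad D_\lambda=-(n-p)A_\lambda+(\lambda+n-p)B_\lambda,
$$

$$
\gamma(\lambda)=-2^{\lambda+n-1}\pi^{n/2}\,\frac{\Gamma\big(\frac{\lambda+n}2\big)}{\Gamma\big(1-\frac\lambda2\big)}.
$$

*Then $R^\lambda_{A_\lambda,B_\lambda}$ extends meromorphically to $\lambda\in\mathbb C$, with at most simple poles at $-n,-n-2,-n-4,\dots$ and no others. Moreover,*

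$$
\mathcal F R^\lambda_{A_\lambda,B_\lambda}=\gamma(\lambda)\,R^{-\lambda-n}_{C_\lambda,D_\lambda}\tag{1}
$$

*as meromorphic families of tempered distributions on $\mathbb R^n$.*

After continuation, $R^\mu_{a,b}$ still means $aR^\mu_{1,0}+bR^\mu_{0,1}$. At $\lambda=0,2,4,\dots$ the right side of (1) has a removable singularity and is read as a limit.

## 2. Earlier proofs, and what is new

**The original proof.** Fischmann and Ørsted start from the Fourier transform of the meromorphic family $|x|^{\lambda+2}$, quoted from [GS, Ch. II, §3.3]. They compute the second-order operators $d^*d$ and $dd^*$ on $|x|^{\lambda+2}$ times a constant form. They then convolve an ansatz with a test form, integrate by parts, and solve a $2\times2$ system for its coefficients. They continue the family by a matrix Bernstein–Sato identity.

The papers [BCK] and [FØZ] quote the result for the Knapp–Stein kernel $R^\lambda_{1,-1}$. Fourier multipliers of Knapp–Stein operators for arbitrary principal series of $\mathrm{SO}_0(n+1,1)$ are computed in [ABF].

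**Classical shortcuts.** Two standard methods are shorter than the original proof. They are the simplest earlier routes that I know.

1. *Polynomial multiplier.* Write $\mathcal F(x_jx_k|x|^{\lambda-2})=-\partial_j\partial_k\,\mathcal F|x|^{\lambda-2}$ and compute the Hessian. Kobayashi [K, §4] uses the same factorization of the kernel to find the residues of $R^\lambda_{1,-1}$.
2. *Spherical harmonics.* Split the quadratic factor into a multiple of $|x|^2$ and a harmonic part. Then apply the Bochner–Hecke formula for harmonic polynomials times powers of $|x|$ ([SW, Ch. IV, Theorem 4.1], [CKØP, Lemma 2.7]). The degree-two case of that formula is the trace-free part of the theorem itself, so this route moves the work into the cited result.

**The new proof.** The original proof and the multiplier method both start from a scalar kernel whose degree is off by two. We use the operators $x_j\partial_k$ instead. They preserve degree and produce both factors of $x_jx_k$ in one differentiation. The Fourier transform turns them into operators of the same kind, plus a constant.

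| Route | Fourier transforms needed as input | Operation | Range where input and output are locally integrable |
|---|---|---|---|
| [FØ] | scalar, exponent $\lambda+2$ | second derivatives, linear system | $-n<\operatorname{Re}\lambda<-2$ |
| Multiplier | scalar, exponent $\lambda-2$ | second derivatives | $2-n<\operatorname{Re}\lambda<0$ |
| Harmonics | scalar and degree-two harmonic | split and recombine | $-n<\operatorname{Re}\lambda<0$ |
| This paper | scalar, exponent $\lambda$ | first derivatives | $-n<\operatorname{Re}\lambda<0$ |

The first two ranges are empty for $n\le2$, so those routes need regularized distributions to cover every dimension. Our range is never empty, and the formula on that range supplies its own continuation.

Only the derivation is new, and I know of no earlier appearance of it. Its ingredients are classical. It is modelled on the textbook use of Euler's operator $\sum_j x_j\partial_j$ to show that $\mathcal F$ takes degree $\lambda$ to degree $-\lambda-n$. Continuation by a functional equation valid in a strip is familiar from Tate's local theory [T].

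## 3. Two standard facts

Both facts are also used in [FØ]. We prove them here so that the argument is self-contained.

**Exterior algebra.** Write $\iota_j=\iota_{e_j}$ and $\varepsilon_j=\varepsilon_{e_j}$. On $p$-forms,

$$
\iota_x\varepsilon_x+\varepsilon_x\iota_x=|x|^2,\qquad \sum_j\varepsilon_j\iota_j=p,\qquad \sum_j\iota_j\varepsilon_j=n-p.\tag{2}
$$

The first identity is the product rule $\iota_x(x\wedge\omega)=|x|^2\omega-x\wedge\iota_x\omega$. The second holds because $\varepsilon_j\iota_j$ fixes the basis form $e_I$ if $j\in I$ and kills it otherwise. The third follows from the first two.

**The scalar Riesz formula.** For $-n<\operatorname{Re}\lambda<0$,

$$
\mathcal F|x|^\lambda=\lambda\,\gamma(\lambda)\,|\xi|^{-\lambda-n}.\tag{3}
$$

We recall the usual proof (see [S, Ch. III, §3]). For a Schwartz function $\varphi$ and $t>0$, the Fourier transform of the Gaussian gives

$$
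\int e^{-t|x|^2}\,\mathcal F\varphi(x)\,dx=(\pi/t)^{n/2}\int e^{-|\xi|^2/(4t)}\,\varphi(\xi)\,d\xi .
$$

Integrate over $t>0$ against $t^{-\lambda/2}\,dt/t$, substituting $t\mapsto1/t$ on the right. Euler's Gamma integral gives

$$
\Gamma\big(-\tfrac\lambda2\big)\int|x|^\lambda\,\mathcal F\varphi(x)\,dx
=2^{\lambda+n}\pi^{n/2}\,\Gamma\big(\tfrac{\lambda+n}2\big)\int|\xi|^{-\lambda-n}\varphi(\xi)\,d\xi .
$$

Fubini's theorem applies because each side stays finite when $\lambda,\varphi,\mathcal F\varphi$ are replaced by $\operatorname{Re}\lambda,|\varphi|,|\mathcal F\varphi|$. Since $\Gamma(1-\frac\lambda2)=-\frac\lambda2\,\Gamma(-\frac\lambda2)$, this is (3).

## 4. Proof of the theorem

**Step 1: differentiate once.** As tempered distributions,

$$
x_j\partial_k|x|^\mu=\mu\,x_jx_k|x|^{\mu-2}\qquad(\operatorname{Re}\mu>-n).\tag{4}
$$

Indeed, this is the chain rule when $\operatorname{Re}\mu>1$, and both sides are holomorphic on $\operatorname{Re}\mu>-n$.

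The Fourier transform turns $x_j$ into $-i\partial_j$ and $\partial_k$ into $-i\xi_k$. It therefore turns $x_j\partial_k$ into $-\partial_j\circ\xi_k=-(\xi_k\partial_j+\delta_{jk})$. So for $-n<\operatorname{Re}\lambda<0$, formula (3) gives

$$
\mathcal F\big(x_j\partial_k|x|^\lambda\big)=-\lambda\,\gamma(\lambda)\,(\xi_k\partial_j+\delta_{jk})\,|\xi|^{-\lambda-n}.
$$

Apply (4) with $\mu=\lambda$ on the left and $\mu=-\lambda-n$ on the right, and cancel $\lambda\ne0$:

$$
\mathcal F\big(x_jx_k|x|^{\lambda-2}\big)=\gamma(\lambda)\,|\xi|^{-\lambda-n-2}\Big((\lambda+n)\,\xi_j\xi_k-\delta_{jk}|\xi|^2\Big).\tag{5}
$$

**Step 2: sum over the indices.** Multiply (5) by the constant matrix $A_\lambda\iota_j\varepsilon_k+B_\lambda\varepsilon_j\iota_k$ and sum over $j,k$. By (2), these matrices with $j=k$ add up to the scalar $\tau_\lambda=(n-p)A_\lambda+pB_\lambda$. Hence

$$
\mathcal FR^\lambda_{A_\lambda,B_\lambda}
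=\gamma(\lambda)\,|\xi|^{-\lambda-n-2}\Big((\lambda+n)(A_\lambda\iota_\xi\varepsilon_\xi+B_\lambda\varepsilon_\xi\iota_\xi)-\tau_\lambda|\xi|^2\Big).
$$

Now $|\xi|^2=\iota_\xi\varepsilon_\xi+\varepsilon_\xi\iota_\xi$, and

$$
(\lambda+n)A_\lambda-\tau_\lambda=C_\lambda,\qquad(\lambda+n)B_\lambda-\tau_\lambda=D_\lambda.\tag{6}
$$

This proves (1) in the strip $-n<\operatorname{Re}\lambda<0$.

**Step 3: pass to all $\lambda$.** The left side of (1) is holomorphic on $\operatorname{Re}\lambda>-n$. The right side is meromorphic on $\operatorname{Re}\lambda<0$, where its only possible poles are the simple poles $-n,-n-2,\dots$ of $\gamma$. These half-planes cover $\mathbb C$, and the two sides agree on their intersection. They therefore glue to one meromorphic family, whose inverse Fourier transform is the asserted continuation of $R^\lambda_{A_\lambda,B_\lambda}$.

In particular, $R^\mu_{1,0}$ and $R^\mu_{0,1}$ continue to $\mathbb C$. Both sides of (1) are now meromorphic on $\mathbb C$, so they agree by the identity theorem. $\blacksquare$

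**Remarks.** Since (1) is linear in $(A_\lambda,B_\lambda)$, it also holds for meromorphic coefficients, as in [FØ, Remark 3.1].

The proof also explains the shape of the formula. The fields $x_j\partial_k$ generate the linear changes of variables, so (5) is the first variation of the scalar formula under a linear deformation of the norm. The term $\delta_{jk}$ is the derivative of the Jacobian. It produces $\tau_\lambda$, which carries all the dependence of $C_\lambda,D_\lambda$ on $p$.

## 5. The other main formulas of Fischmann and Ørsted

This section is not needed for the theorem. As in [FØ], their other three main formulas follow from (1). We record the deductions because (6) shows that one of their hypotheses is automatic.

Write $R^\lambda=R^\lambda_{A_\lambda,B_\lambda}$, $d=\sum_j\varepsilon_j\partial_j$ and $d^*=-\sum_j\iota_j\partial_j$. The Fourier transform turns $d^*d$ into $\iota_\xi\varepsilon_\xi$ and $dd^*$ into $\varepsilon_\xi\iota_\xi$. By (2) and $\iota_\xi^2=\varepsilon_\xi^2=0$, these two matrices are complementary projections when $|\xi|=1$. Thus, for $\xi\neq0$,

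$$
R^\mu_{a,b}(\xi)\,R^\nu_{a',b'}(\xi)=R^{\mu+\nu}_{aa',\,bb'}(\xi).\tag{7}
$$

**Bernstein–Sato identity** [FØ, Theorem 3.3]. We have

$$
\big(C_\lambda D_{\lambda+2}\,d^*d+D_\lambda C_{\lambda+2}\,dd^*\big)R^{\lambda+2}=-\lambda(\lambda+n)\,C_{\lambda+2}D_{\lambda+2}\,R^\lambda .
$$

To see this, take $\operatorname{Re}\lambda<-2$ away from the poles, and note that $\gamma(\lambda+2)=-\lambda(\lambda+n)\gamma(\lambda)$. By (1) and (7), both sides have Fourier transform $\gamma(\lambda+2)C_{\lambda+2}D_{\lambda+2}R^{-\lambda-n}_{C_\lambda,D_\lambda}$. The identity extends by continuation.

**Residues** [FØ, Theorem 3.4 and Corollary 3.5]. For an integer $k\ge0$, the residue of $\gamma$ at $-n-2k$ is

$$
\rho_k=\frac{(-1)^{k+1}\pi^{n/2}}{4^k\,k!\,\Gamma(\frac n2+k+1)}.
$$

By (1), the residue of $\mathcal FR^\lambda$ there is $\rho_kR^{2k}_{C_{-n-2k},D_{-n-2k}}$. For $k\ge1$, (7) then gives

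$$
\operatorname*{Res}_{\lambda=-n-2k}R^\lambda=\rho_k\big(C_{-n-2k}(d^*d)^k+D_{-n-2k}(dd^*)^k\big)\delta_0 ,
$$

where $\delta_0$ is the Dirac distribution. For $k=0$, (6) gives $C_{-n}=D_{-n}=-\tau_{-n}$, so the residue is $\rho_0C_{-n}\delta_0$.

The hypothesis $C_{-n}=D_{-n}$ of [FØ, Corollary 3.5] therefore always holds, and convolution with any of the residues is a differential operator.

**Convolution** [FØ, Theorem 3.6]. Let $\mu+\nu=-2n$, where $\mu,\nu$ have negative real parts and are not poles of $\gamma$. By (1) and (7), $\mathcal FR^\mu$ and $\mathcal FR^\nu$ are locally integrable functions with product $\gamma(\mu)\gamma(\nu)R^0_{C_\mu C_\nu,\,D_\mu D_\nu}$. If $C_\mu C_\nu=D_\mu D_\nu$, this product is constant by (2), so

$$
R^\mu*R^\nu=\gamma(\mu)\gamma(\nu)\,C_\mu C_\nu\,\delta_0 .
$$

Here, as in the proof in [FØ], convolution is understood through the product of the Fourier transforms. For other parameter values it is understood by continuation.
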